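\documentclass[12pt]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\def\F{\mathbb{F}}
\def\R{\mathcal{R}}
\def\N{\mathcal{N}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\title{A short proof of the characterisation of\\ $N_2$ quadratic Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quadratic Latin square $\mathcal{L}[a,b]$ over a finite field of odd order has the symbol $x+a(y-x)$ or $x+b(y-x)$ in cell $(x,y)$, according as $y-x$ is or is not a square. Allsop determined which of these Latin squares have a $2\times2$ subsquare, using a general theory of their row cycles, the Weil bound and a computer search. We prove the same theorem using only a pair of linear equations and an elementary identity for the quadratic character. We also shorten and strengthen Allsop's argument that quadratic Latin squares over large fields of characteristic $p$ have short row cycles.
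\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{Latin square} is a square array in which every row and every column is a permutation of one fixed set of symbols. An \emph{intercalate} of a Latin square $L$ consists of rows $x\neq x'$ and columns $y\neq y'$ with $L_{x,y}=L_{x',y'}$ and $L_{x,y'}=L_{x',y}$. Squares without intercalates are said to be $N_2$.

For an odd prime power $q$, write $\R_q$ for the set of non-zero squares in the field $\F_q$ and $\N_q$ for the set of non-squares. Whenever $a,b\in\F_q$ satisfy $ab\in\R_q$ and $(a-1)(b-1)\in\R_q$, the rule
\[
(\mathcal{L}[a,b])_{x,y}=\begin{cases}
x+a(y-x)&\text{if }y-x\in\R_q,\\
x+b(y-x)&\text{otherwise}
\end{cases}
\]
gives a Latin square~\cite{evans}, known as a \emph{quadratic Latin square}. These squares are a source of perfect $1$-factorisations and atomic Latin squares~\cite{wanless}, and of maximally non-associative quasigroups~\cite{dw}. Our purpose is to give a short proof of the following result of Allsop~\cite[Theorem~1.1]{cycles}.

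\begin{thm}\label{t:n2}
A quadratic Latin square $\mathcal{L}[a,b]$ of order $q$ has an intercalate precisely when either
\begin{equation}\label{e:cond}
(2ab-a-b)(a+b)(a-1)\in\R_q\quad\text{and}\quad\{2(a+b-2)(a-1),\,2a(a+b)\}\subseteq\N_q,
\end{equation}
or else $q\equiv1\bmod4$ and $b\in\{-a,\,2-a,\,a/(2a-1)\}$.
\end{thm}

The value $a/(2a-1)$ is omitted if $2a=1$. The case where $q\equiv3\bmod4$ and $b=a^{-1}\in\N_q$ is equivalent to an earlier theorem of Dinitz and Dukes~\cite{dd}.

The proof in~\cite{cycles} studies the permutation taking row $0$ to row $1$. Its cycles are encoded by sequences of signs and sorted into two types, with two further cycles treated separately. The three special values of $b$ are then handled by the Weil bound for $q\geq193$ and by computer for smaller $q$. Allsop later used the same method to count intercalates~\cite[Theorem~1.6]{isotop}. For the special values of $b$ the resulting lower bound is $q(q-1)(q-11q^{1/2}-38)/32$, which again leaves the small fields to the computer search.

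We keep the basic idea that the equations become linear once the relevant quadratic characters are fixed, which is used in~\cite{cycles,isotop,dw}. The simplification comes from two changes. First, we work with the four cells of an intercalate rather than with a permutation. Up to symmetry, only one pattern of characters then needs any real calculation. Second, for the special values of $b$ we do not fix the two rows in advance, and we allow cells with $x=y$. An intercalate then exists because a sum equal to $-4$ must have a negative term. This replaces both the Weil bound and the computer search.

The same viewpoint applies to longer cycles. A \emph{row cycle} of $L$ is a cycle of the permutation $L_{x,y}\mapsto L_{x',y}$ determined by two distinct rows $x$ and $x'$.

\begin{thm}\label{t:p}
Let $q$ be a power of an odd prime $p$ with $q\geq p^216^p$. Then every quadratic Latin square of order $q$ has a row cycle of length exactly $p$.
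\end{thm}

This implies~\cite[Theorem~1.2]{cycles}, which for $a,b\in\F_p\cap\N_q$ asserts only a row cycle of length at most $p$. Here our proof is a condensed form of Allsop's, and it does use the Weil bound. It plays no part in the proof of Theorem~\ref{t:n2}.

Section~\ref{s:back} contains one definition and one lemma. Theorem~\ref{t:n2} is proved in \S\ref{s:n2} and Theorem~\ref{t:p} in \S\ref{s:p}. We close with two remarks in \S\ref{s:conc}.

\section{Background}\label{s:back}

From now on $L=\mathcal{L}[a,b]$ is a quadratic Latin square of order $q$, and $\eta$ is the quadratic character of $\F_q$, with $\eta(0)=0$. The hypotheses on $a$ and $b$ say that
\begin{equation}\label{e:valid}
\eta(a)=\eta(b)\neq0\quad\text{and}\quad\eta(1-a)=\eta(1-b)\neq0.
\end{equation}

\begin{defin}
The \emph{difference} of the cell $(x,y)$ is $y-x$. A cell has \emph{slope} $a$ if its difference lies in $\R_q\cup\{0\}$, and \emph{slope} $b$ if its difference lies in $\N_q\cup\{0\}$.
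\end{defin}

Thus a cell of difference $0$ has both slopes. In all cases, if $(x,y)$ has slope $m$ then
\begin{equation}\label{e:slope}
L_{x,y}=(1-m)x+my.
\end{equation}

The next lemma lets us prescribe the slopes of four cells. It rests on a classical identity (see~\cite[Theorem~5.48]{ln}), whose proof we include.

\begin{lem}\label{l:signs}
Let $r,s\in\F_q$ with $r^2\neq s^2$. There exist $t\in\F_q$ and $\lambda\in\F_q^*$ such that both elements $\lambda(t\pm r)$ lie in $\R_q\cup\{0\}$ and both elements $\lambda(t\pm s)$ lie in $\N_q\cup\{0\}$.
\end{lem}
\begin{proof}
For $c\neq c'$ the map $t\mapsto(t+c)/(t+c')$ is a bijection from $\F_q\setminus\{-c'\}$ to $\F_q\setminus\{1\}$. Hence $\sum_t\eta(t+c)\eta(t+c')=\sum_{w\neq1}\eta(w)=-1$. Using this four times gives
\[
\sum_{t\in\F_q}\big(\eta(t+r)+\eta(t-r)\big)\big(\eta(t+s)+\eta(t-s)\big)=-4.
\]
Choose $t$ for which the summand is negative, and choose $\lambda$ so that $\eta(\lambda)$ is the sign of the first factor. Then
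\[
\eta(\lambda(t+r))+\eta(\lambda(t-r))>0>\eta(\lambda(t+s))+\eta(\lambda(t-s)).
\]
So neither term on the left is $-1$, and neither term on the right is $1$.
\end{proof}

\section{$N_2$ quadratic Latin squares}\label{s:n2}

Put
\[
A=a+b,\qquad B=(1-a)+(1-b),\qquad C=a(1-b)+b(1-a).
\]
These vanish exactly when $b=-a$, $b=2-a$ and $b=a/(2a-1)$, respectively. We treat the cases $ABC\neq0$ and $ABC=0$ in turn.

\begin{lem}\label{l:generic}
If $ABC\neq0$, then $L$ has an intercalate if and only if \eqref{e:cond} holds.
\end{lem}
\begin{proof}
Suppose that rows $x,x+u$ and columns $y,y+v$ form an intercalate, so that $uv\neq0$ and
\begin{equation}\label{e:interc}
L_{x,y}=L_{x+u,y+v},\qquad L_{x+u,y}=L_{x,y+v}.
\end{equation}
Choose a slope for each of the four cells. Substituting \eqref{e:slope} into \eqref{e:interc} rules out the following patterns.
\begin{itemize}
\item One row has slope $a$ and the other has slope $b$. Then $av=-bv$, so $A=0$.
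\item One column has slope $a$ and the other has slope $b$. Then $(1-a)u=-(1-b)u$, so $B=0$.
\item The diagonal through $(x,y)$ has slope $m$ and the other diagonal has slope $n$, where possibly $m=n$. Then $(1-m)u=-mv$ and $(1-n)u=nv$, so $n(1-m)+m(1-n)=0$. But this quantity is $C$ or $2m(1-m)$.
\end{itemize}
Hence three cells have one slope $m$ and the fourth has a slope $n\neq m$, where $\{m,n\}=\{a,b\}$. Relabel so that the fourth cell is $(x,y)$, and let $d=y-x$. For these slopes, \eqref{e:interc} reads
\[
(n-m)d=(1-m)u+mv,\qquad(1-m)u=mv.
\]
The solutions with $uv\neq0$ are
\begin{equation}\label{e:sol}
u=\lambda m(n-m),\qquad v=\lambda(1-m)(n-m),\qquad d=2\lambda m(1-m)\qquad(\lambda\in\F_q^*),
\end{equation}
and the differences of the four cells are then
\begin{equation}\label{e:diffs}
\begin{pmatrix}d&d+v\\ d-u&d+v-u\end{pmatrix}
=\lambda\begin{pmatrix}2m(1-m)&(1-m)A\\ mB&C\end{pmatrix}.
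\end{equation}
None of these is zero, so the top left entry has the opposite character to the other three. By \eqref{e:valid}, whichever of $a$ and $b$ is $m$, this says that
\begin{equation}\label{e:chars}
\eta(C)=\eta((1-a)A)=\eta(aB)=-\eta(2a(1-a)).
\end{equation}
Equivalently, $(1-a)AC\in\R_q$ and $\{2(1-a)B,\,2aA\}\subseteq\N_q$, which is \eqref{e:cond}.

Conversely, assume \eqref{e:cond}, and hence \eqref{e:chars}. Then $a\neq b$, since $2a(a+b)\in\N_q$. Define $u,v,d$ by \eqref{e:sol} with $(m,n,\lambda)=(a,b,C)$, and let $(x,y)=(0,d)$. By \eqref{e:diffs} and \eqref{e:chars}, the cell $(x,y)$ has slope $b$ and the other three cells have slope $a$. So \eqref{e:interc} holds, and we have an intercalate.
\end{proof}

\begin{lem}\label{l:special}
If $ABC=0$, then $q\equiv1\bmod4$ and $L$ has an intercalate.
\end{lem}
\begin{proof}
By \eqref{e:valid}, each of $A$, $B$ and $C$ is a sum of two non-zero elements of equal character. One of these sums vanishes, so $-1\in\R_q$, that is, $q\equiv1\bmod4$.

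Consider the appropriate array below, where $t$ is a parameter and $e=(1-a)(1-b)$. An entry with subscript $m$, in the row labelled $x$ and the column labelled $y$, is the value of $(1-m)x+my$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
A=0:\quad&
\begin{array}{c|cc}
&t&-t\\\hline
1-b&{[e+at]_a}&{[e-at]_a}\\
1-a&{[e+bt]_b}&{[e-bt]_b}
\end{array}
&\quad(r,s)=(1-b,\,1-a),\\[10mm]
B=0:&
\begin{array}{c|cc}
&b&a\\\hline
t&{[ab+(1-a)t]_a}&{[ab+(1-b)t]_b}\\
-t&{[ab-(1-a)t]_a}&{[ab-(1-b)t]_b}
\end{array}
&\quad(r,s)=(b,\,a),\\[10mm]
C=0:&
\begin{array}{c|cc}
&t+a-1&t-a+1\\\hline
a&{[at]_a}&{[bt+C]_b}\\
-a&{[bt-C]_b}&{[at]_a}
\end{array}
&\quad(r,s)=(1,\,2a-1).
\end{array}
\]
In each case diagonally opposite entries are equal. Up to sign, the cells with subscript $a$ have differences $t\pm r$ and those with subscript $b$ have differences $t\pm s$. Also $r^2-s^2$ equals $4a$, $4(1-a)$ or $4a(1-a)$, respectively, so it is not zero.

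Take $t$ and $\lambda$ from Lemma~\ref{l:signs}, and multiply all labels and entries of the array by $\lambda$. Since $-1\in\R_q$, each cell now has the slope given by its subscript. So by \eqref{e:slope} its entry is the symbol of $L$ in that cell. The two rows are distinct in the first and third cases, and the two columns are distinct in the second. Distinct cells of a Latin square with the same symbol share neither a row nor a column, so the remaining pair of labels is distinct too. The array is therefore an intercalate of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:n2}]
Apply Lemma~\ref{l:special} if $b\in\{-a,\,2-a,\,a/(2a-1)\}$, and Lemma~\ref{l:generic} otherwise.
\end{proof}

\section{Row cycles of length $p$}\label{s:p}

As in~\cite[Lemma~5.1]{cycles}, we look for a row cycle all of whose cells have slope $a$. We need the Weil bound in the following form~\cite[Theorem~5.41]{ln}: if $g\in\F_q[y]$ is a product of $j\geq1$ distinct monic linear factors, then $|\sum_{y\in\F_q}\eta(g(y))|\leq(j-1)q^{1/2}$.

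\begin{proof}[Proof of Theorem~\ref{t:p}]
Let $S$ be the set $\{i(1-a),\ i(1-a)-a: i\in\F_p\}$, and let $k=|S|\leq2p$. Expanding the product below and applying the Weil bound gives
\[
\sum_{y\in\F_q}\prod_{c\in S}\big(1+\eta(y+c)\big)\geq q-q^{1/2}\sum_{j=1}^k\binom kj(j-1)>q-k2^{k-1}q^{1/2}\geq q-p4^pq^{1/2}\geq0.
\]
Hence $y+S\subseteq\R_q\cup\{0\}$ for some $y$. For $i\in\F_p$ put $y_i=y+i(1-a)$. The cells $(0,y_i)$ and $(a,y_i)$ have slope $a$, so $L_{0,y_i}=ay_i$ and $L_{a,y_i}=(1-a)a+ay_i=ay_{i+1}$. The $p$ distinct symbols $ay_i$ therefore form a row cycle in rows $0$ and $a$.
\end{proof}

\section{Conclusion}\label{s:conc}

When \eqref{e:cond} holds, the proof of Lemma~\ref{l:generic} lists every intercalate exactly once. There are two choices for $n$, then $q$ choices for $x$, and $(q-1)/2$ choices for $\lambda$ with the required character. This recovers the count of $q(q-1)$ intercalates in~\cite[Theorem~1.6]{isotop}.

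The scaling by $\lambda$ in Lemma~\ref{l:special} is what allows all fields to be treated alike. The computations in~\cite{cycles} show that for $q\in\{13,17,37,41\}$ some squares with $ABC=0$ have no intercalate in rows $0$ and $1$. An argument that fixes those rows must deal with these exceptions. They do not arise here, because Lemma~\ref{l:signs} only needs two factors to have opposite signs, and it does not matter which of them is positive.

\end{document}
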